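\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hil}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\sH}{\mathsf H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ad}{\operatorname{ad}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{AF flows and gapless spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the time evolution of a translation-invariant quantum spin chain of finite range, gapless at both ends of its spectrum, becomes an AF flow after an inner perturbation of arbitrarily small norm. This gives interacting quantum chains whose dynamics is classical up to such a perturbation.
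\end{abstract}

\section{Introduction}

A flow on a unital AF algebra is called an AF flow if it leaves invariant each member of an increasing sequence of finite-dimensional *-subalgebras with dense union. Such a flow has commuting local Hamiltonians, so it is the time evolution of a classical lattice model.

Bratteli and Kishimoto \cite{BK} set out to prove that the flows of genuinely quantum lattice models are not of this kind, even after a bounded inner derivation is added to the generator. They showed that an inner perturbation of an AF flow has an almost fixed point algebra of real rank zero, which complements the $K_1$ condition of \cite{K1}. These conditions exclude certain flows built as inductive limits, but no lattice model was decided. Kishimoto restated the problem in \cite{K2}, where he characterized the cocycle perturbations of AF flows by approximately invariant subalgebras. We know of no published result placing an interacting translation-invariant model with genuinely non-commuting terms inside this class.

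We show that in one dimension the expected distinction fails for a large class of models. \emph{If a translation-invariant chain has no gap above its ground states and no gap below its ceiling states, then an arbitrarily small inner perturbation of its flow is an AF flow} (Theorem~\ref{main}). The perturbation lies in the original spin algebra. We assume no integrability, symmetry or smallness of the interaction, and the ground states need not be unique.

The hypothesis concerns only translation-invariant ground and ceiling states. In the last section we verify it for the Kugel--Khomskii spin-orbital chain on an open set of parameters. For the spin-$\frac12$ Heisenberg chain we verify it at the ferromagnetic end. At the antiferromagnetic end it is the gaplessness predicted by the Bethe ansatz, which we do not prove, so for that chain our conclusion is conditional. We say nothing about gapped chains or higher dimensions.

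The proof cuts a long finite chain into two commuting halves, with an error small in norm, while respecting both ends. At intermediate energies a random isometry does this on a fixed fraction of the states, and repetition at distant places leaves an arbitrarily small fraction. Near the extreme energies, gaplessness makes the density of states grow so fast that there is room for many copies of small systems that are already cut. What remains is then absorbed along a homotopy.

The absorption step follows the stable uniqueness arguments for almost multiplicative maps \cite{GL}. Ogata \cite{O} combined those with growth of multiplicities to treat macroscopic observables. Covering most of the trace and absorbing the rest is the pattern of \cite{MS}. Gaussian matrices were used to produce isometries in \cite{HT}, and our finite-dimensional compressions resemble those of \cite{KR}. Besides standard facts from \cite{BR}, we use a domination theorem of Gabe \cite{G}, which builds on work of Kirchberg and R{\o}rdam, and a concentration theorem of Bandeira, Boedihardjo and van Handel \cite{BBH}. Both are stated where they are used.

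\section{Splitting}

Let $A=\bigotimes_{j\in\Z}M_q$, with local algebras $A_I$ and shift $\tau$. Let $h=h^*\in A_{[0,1]}$ and $h_j=\tau^j(h)$, and let $\alpha$ be the flow generated by $\delta=\sum_j\ad ih_j$. A finite-range interaction takes this form after the sites are grouped, and $\tau$ is then the shift by one group. We write $H_L=\sum_{j=1}^{L-1}h_j$, acting on $\Hil_L=(\C^q)^{\otimes L}$.

Let $e_-$ and $e_+$ be the minimum and maximum of $\omega(h)$ over $\tau$-invariant states. Such a state is a ground state if and only if $\omega(h)=e_-$ \cite[6.2.58]{BR}. We call $h$ \emph{gapless} if, for every $\tau$-ergodic ground state $\omega$, the spectrum of the GNS Hamiltonian $H_\omega\ge0$ meets $(0,\eta)$ for every $\eta>0$.

\begin{theo}\label{main}
Suppose that $h$ and $-h$ are gapless. For every $\epsilon>0$ there is $b=b^*\in A$ with $\|b\|<\epsilon$ such that $\delta+\ad ib$ generates an AF flow.
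\end{theo}

We assume this hypothesis until the end of Section~6. We say that $y$ has \emph{frequencies in} a compact interval $J$ if $y=\int f(t)\alpha_t(y_0)dt$, where $y_0$ is local, $f$ is a Schwartz function, and $s\mapsto\int f(t)e^{ist}dt$ is supported in $J$. Such an element raises the energy by an amount in $J$.

For an ergodic ground state, $\|\tau^j(y)y'\Omega_\omega\|^2$ has Ces\`aro limit $\omega(y^*y)\omega(y'^*y')$. Hence the spectrum of $H_\omega$ is closed under addition, and so it equals $[0,\infty)$. By ergodic decomposition we obtain:

\begin{itemize}
\item[(G)] For every $\tau$-invariant ground state $\omega$ and $0<\eta<\lambda$ there is $y$ with frequencies in $[\lambda-\eta,\lambda+\eta]$ and $\omega(y^*y)=1$.
\end{itemize}

The two ends of a long chain are described by two half-chains. Let $D=D^l\otimes D^r$ with $D^l=A_{[1,\infty)}$ and $D^r=A_{(-\infty,0]}$, and let $\gamma$ be the flow on $D$ generated by $\delta_\gamma=\sum_{j\ne0}\ad ih_j$. We set $D_n=A_{[1-n,n]}$ and $D_{\rm loc}=\bigcup D_n$. We denote by $\Hil^{(n)}$ the Hilbert space of these $2n$ sites and put $h^{(n)}=\sum_{0<|j|<n}h_j$.

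A \emph{model} is a triple $R=(\Hil,H,\pi)$, where $H$ is a self-adjoint operator on $\Hil$ and $\pi:D\to B(\Hil)$ is unital and completely positive. We write $R+\lambda$ for $(\Hil,H+\lambda,\pi)$, $R^E$ for $R-E$, and $NR$ for the direct sum of $N$ copies of $R$.

The finite chain gives a model $R_L=(\Hil_L,H_L,\pi_L)$. Here $\pi_L$ is the trace-preserving conditional expectation onto $D_{[\sqrt L]}$, followed by the identification of a site $j\geq1$ with $j$ and of a site $j\le0$ with $L+j$.

A finite-dimensional model is \emph{$\epsilon$-split} if there are commuting unital *-subalgebras $B^l,B^r\subset B(\Hil)$ with the following properties:
\begin{itemize}
\item $H$ is within $\epsilon$ of $B^l_{sa}+B^r_{sa}$;
\item $\pi(x)$ is within $\epsilon\|x\|$ of $B^l$ for $x\in A_{\{1\}}$, and of $B^r$ for $x\in A_{\{0\}}$.
\end{itemize}
We say \emph{split} when $\epsilon=0$. Direct sums of $\epsilon$-split models are $\epsilon$-split.

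\begin{prop}\label{split}
For every $\epsilon>0$ there is an $L$ such that $R_L$ is $\epsilon$-split.
\end{prop}

\noindent{\it Proof of Theorem \ref{main} from Proposition \ref{split}.}
Let $I$ be an interval whose chain is $\epsilon'$-split, with algebras $B^l,B^r\subset A_I$. Replace the Hamiltonian of $I$ by a nearby element of $B^l_{sa}+B^r_{sa}$. In the bond entering $I$ from the left, apply the trace-preserving conditional expectation onto $B^l$ to the factor lying in $A_I$. Do the same on the right with $B^r$. The total change has norm at most $(1+4q^2\|h\|)\epsilon'$.

Carry this out on mutually separated intervals $I_j$, $j\in\Z\setminus\{0\}$, arranged in increasing order, so that the norms of the changes have sum less than $\epsilon$. Let $b$ be the sum of the changes. For $j>0$ let $B_j$ be generated by $B^r(I_{-j})$, $B^l(I_j)$ and all sites between $I_{-j}$ and $I_j$.

Every term of the new Hamiltonian either belongs to $B_j$ or commutes with it. Thus $\delta+\ad ib$ leaves $B_j$ invariant. The $B_j$ are finite-dimensional, increase, and have dense union. \hfill$\Box$\medskip

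In the rest of this section we set up the comparison of models. For a finite set $F\subset D_{\rm loc}$, a model is \emph{$(F,\epsilon)$-accurate} if
\[
\|\pi(xy)-\pi(x)\pi(y)\|\le\epsilon,\qquad \|i[H,\pi(x)]-\pi(\delta_\gamma x)\|\le\epsilon\qquad(x,y\in F).
\]
``Sufficiently accurate'' refers to a suitable pair $(F,\epsilon)$. A sequence of finite-dimensional models is \emph{asymptotic} if it is eventually $(F,\epsilon)$-accurate for every pair. For example, $(R_L)$ is asymptotic.

Let $C=D\rtimes_\gamma\R$, and let $\sH$ be the generator of its canonical unitary group. For $f\in C_c(\R,D)$ we put $R(f)=\int\pi(f(t))e^{itH}dt$. Since $D_{\rm loc}$ is a core for $\delta_\gamma$, an asymptotic sequence is asymptotically covariant. Hence $f\mapsto(R_k^E(f))_{k,E}$ extends to a *-homomorphism of $C$ into the bounded families modulo those tending to $0$ as $k\to\infty$, uniformly in $E$.

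Each argument below involves only finitely many elements of $C$. We tacitly replace them by close approximants in $C_c(\R,D_{\rm loc})$, taking real parts for self-adjoint elements. Any finite set of relations in $C$ then holds, up to a small error that is uniform in $E$, in every sufficiently accurate model.

We denote by $\#(T,\epsilon)$ the number of singular values of $T$ larger than $\epsilon$. Every $a\in C$ is close to some $a\,g(\sH)$ with $g\in C_c(\R)$. So there is $M=M(a,\epsilon)$ such that, for sufficiently accurate $R$,
\begin{equation}\label{window}
\#(R^E(a),\epsilon)\le\Tr1_{[-M,M]}(H-E).
\end{equation}

For $F=F^*$ we write $R'\subset_{F,\epsilon}R$ if there is an isometry $V$ with
\[
\|HV-VH'\|\le\epsilon,\qquad\|\pi(x)V-V\pi'(x)\|\le\epsilon\quad(x\in F).
\]
For asymptotic sequences, $R'\subset R$ means that there are isometries for which these errors tend to $0$. In that case $R$ is, up to errors tending to $0$, the direct sum of $R'$ and the compression of $R$ to $1-VV^*$.

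We will often use the following fact about polar decompositions. If $z$ satisfies these inequalities and $z^*z\ge c^2>0$, then the isometry $z|z|^{-1}$ satisfies them with $\epsilon$ replaced by a universal multiple of $\epsilon/c$. To see this, apply to $Y=\left(\begin{smallmatrix}0&z^*\\z&0\end{smallmatrix}\right)$ a smooth odd function $f$ equal to $1$ on $[c,\infty)$, and use $\|[f(Y),X]\|\le\|\widehat{f'}\|_1\|[Y,X]\|$.

\begin{lem}\label{shift}
Given $F$, $\epsilon$ and $d$, there are $n$ and a finite set $\Lambda\subset(0,\infty)$ with the following property. Let $R'$ and $R$ be sufficiently accurate models, with $R'$ finite-dimensional. Let $\iota:\Hil'\to\Hil$ be an isometry that intertwines $D_n$ and satisfies
\[
\|H\iota-\iota H'\|\le d,\qquad \iota^*H\iota\le H'.
\]
Then $R'\subset_{F,\epsilon}\bigoplus_{\lambda\in\Lambda}(R+\lambda)$.
\end{lem}

\begin{pf}
For $T\geq2$ choose a real $f\in C_c^1(-T,T)$ with $\|f\|_2=1$ and $\|f'\|_2\le2/T$. Define an isometry $V:\Hil'\to L^2(\R/2T\Z,\Hil)$ by
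\[
(V\xi)(t)=f(t)e^{itH}\iota e^{-itH'}\xi .
\]
For fixed $T$, it intertwines $F$ as well as we please once $n$ is large and the models are accurate. With $P=i\,d/dt$, differentiation gives
\[
\|(H+P)V-VH'\|\le2/T,\qquad\|PV\|\le d+1,
\]
\[
V^*PV=\int f(t)^2e^{itH'}(H'-\iota^*H\iota)e^{-itH'}dt\ge0.
\]

Let $0<\eta<\min(1,\epsilon/4)$ and $M=2(d+2)^2/\eta$, and let $\chi$ be the indicator function of $[-\eta,M]$. For all real $s$ we have $s+\eta\le(M+1)\chi(s)+(s+\eta)^2/M$. Therefore $V^*\chi(P)V\ge\eta/(2M+2)$, a bound independent of $T$.

The projection $\chi(P)$ commutes with $H+P$ and with $\pi(D)$, and $P$ has finitely many eigenvalues in $[-\eta,M]$. Take $T$ large and pass to the polar part of $\chi(P)V$. Adding $2\eta$ to these eigenvalues gives $\Lambda$.
\end{pf}

\begin{lem}\label{dom}
Let $(R_k)$ and $(X_k)$ be asymptotic sequences. Suppose that for all $a\in C$ and $\epsilon>0$ there are $K,\epsilon'>0$ such that
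\[
\#(R_k^E(a),\epsilon)\le K\,\#(X_k^E(a),\epsilon')
\]
for all $E\in\Z$ and all large $k$. Then $(R_k)\subset(N_kX_k)$ for every sequence $N_k\to\infty$.
\end{lem}

\begin{pf}
Let $B$ be the algebra of bounded families of operators on the spaces of $R_k\oplus X_k$, indexed by $k$ and $E\in\Z$, modulo families tending to $0$ with $k$. The two sequences give *-homomorphisms $\phi_R,\phi_X:C\to B$. By hypothesis, $\phi_R(a)$ lies in the closed ideal generated by $\phi_X(a)$ for every $a\ge0$. For *-homomorphisms from a nuclear algebra, Gabe's theorem \cite[Theorem~3.3]{G} states that this condition makes $\phi_R$ a point-norm limit of maps $\sum_{j=1}^Kc_j^*\phi_X(\cdot)c_j$ with $c_j\in B$.

It remains to join the different energies $E$. Fix $\epsilon>0$ and a finite set $F$ of self-adjoint elements of $D$ with compact $\gamma$-spectrum; such elements are dense in $D_{sa}$. Averaging over time changes the operators representing $F$ by $o(1)$ and makes them change the energy by at most a constant $r$.

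Choose a real $\chi\in C_c^\infty(\R)$ with $\sum_{E\in\Z}\chi(s-E)^2=1$. Take it so flat that the column $(\chi(H-E))_E$ commutes with $\pi(F)$ up to $\epsilon$. Choose $g\in C_c(\R)$ with $0\le g\le1$ and $g=1$ within distance $r$ of the support of $\chi$. Then $[x,g(\sH)]\chi(\sH)=0$ for $x\in F$.

Let $c$ be the column $(c_j)$ and put $W=\phi_X(g(\sH))c$. We can make $W^*\phi_X(m)W$ arbitrarily close to $\phi_R(g(\sH)mg(\sH))$ for $m\in\{1,x,x^2,\sH,\sH^2\}$, $x\in F$. Expanding the squares of the norms, we find that for any prescribed $\eta>0$ the lifts $W_E=g(H_X-E)c_E$ can be made to satisfy, for large $k$,
\[
\|(W_E^*W_E-1)\chi_E\|,\quad\|(H_XW_E-W_EH)\chi_E\|,\quad\|(\pi_X(x)W_E-W_E\pi(x))\chi_E\|\le\eta
\]
and $\|W_E\|\le2$. Here $\chi_E=\chi(H-E)$.

Take an integer $M$ larger than $2r$ plus the diameter of the support of $g$, and take $\eta<\epsilon/M$. Define an operator into $KMX_k$ by
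\[
z=\bigoplus_{p=0}^{M-1}\ \sum_{E\equiv p\ (M)}W_E\chi_E .
\]
Terms in the same residue class have orthogonal domains and orthogonal ranges, and so do the three error terms above. Hence $\|z^*z-1\|\le\epsilon$, and $z$ intertwines $H$ and $F$ up to $3\epsilon$. Polar decomposition and a diagonal argument finish the proof.
\end{pf}

\section{Density of states}

Let $y$ have frequencies in $J$. Define $y_j\in B(\Hil_L)$ by the integral defining $y$, with $\tau^j(y_0)$ in place of $y_0$ and with the dynamics of $H_L$. Then $y_j$ maps the spectral subspace of $H_L$ for an interval $I$ into that for $I+J$. We let $\Av$ denote the average over $2\sqrt L<j<L-2\sqrt L$. For these $j$ the Lieb--Robinson bound gives $\|y_j-\tau^j(y)\|\to0$ uniformly.

We say that nonzero projections $P_L$ \emph{tend to} $\omega$ if $\Tr(P_L\Av\tau^j(x))/\Tr P_L\to\omega(x)$ for all local $x$. Every sequence has such a subsequence. The limit is $\tau$-invariant, and $\omega(h)$ is the limit of the mean energy per site.

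Suppose that $P_L$ tends to an $\alpha$-invariant state $\omega$, and that $y$ has frequencies in $[\lambda-\eta,\lambda+\eta]$. Let
\[
T_\lambda=\int u_L(t)e^{it(H_L-\lambda)}dt .
\]
Here we assume that $\|u_L(t)\|\le u(t)$ with $\int(1+|t|)u(t)dt<\infty$, and that $\sup_j\|[u_L(t),y_j]\|\to0$ for each $t$. Up to $o(1)$ in norm,
\[
T_\lambda y_j-y_jT_0=\int u_L(t)e^{itH_L}\big(e^{-i\lambda t}y_j-e^{-itH_L}y_je^{itH_L}\big)dt .
\]
Since $y\Omega_\omega$ has energy within $\eta$ of $\lambda$, we obtain the following estimate in the Hilbert--Schmidt norm:
\begin{equation}\label{hs}
\limsup_L\frac{\Av\|(T_\lambda y_j-y_jT_0)P_L\|_2^2}{\Tr P_L}\le\eta^2\Big(\int|t|u(t)dt\Big)^2\omega(y^*y).
\end{equation}

\begin{lem}\label{growth}
Let $b\in C_+$, $\lambda>0$, $0<c'<c$ and $K>0$. There is $\nu>0$ such that
\[
\#(QR_L^{E+\lambda}(b)Q,c')\ge K\,\#(QR_L^E(b)Q,c)
\]
whenever $L>1/\nu$, $E\le(e_-+\nu)L$, and $Q$ is a projection in $\pi_L(D_{[\sqrt L]})$.
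\end{lem}

\begin{pf}
Suppose not, and take counterexamples with $\nu\to0$. Put $T_0=QR_L^E(b)Q$ and $T_\lambda=QR_L^{E+\lambda}(b)Q$. Let $P$ and $P'$ be their spectral projections for $(c,\infty)$ and $(c',\infty)$ respectively. Then $\Tr P'<K\Tr P$.

Since $\|[H_L,Q]\|=O(\sqrt L)$, the ranges of $P$ and $P'$ are asymptotically contained in the subspace where $H_L\le(e_-+\epsilon)L$, for each $\epsilon>0$. Along a subsequence, $P$ therefore tends to a ground state $\omega$. Likewise $P'$ either vanishes or tends to a ground state $\omega'$.

Choose $y$ for $\omega$ as in (G). As $y^*$ lowers the energy, $\omega'(yy^*)=0$. Hence
\[
\Av\|y_jP\|_2^2/\Tr P\to1,\qquad\Av\|P'y_j\|_2^2/\Tr P\to0 .
\]
Comparing matrix entries in eigenbases of $T_0$ and $T_\lambda$ gives
\[
\|(1-P')y_jP\|_2\le(c-c')^{-1}\|(T_\lambda y_j-y_jT_0)P\|_2 .
\]
The estimate \eqref{hs} applies with a function $u$ depending only on $b$. Thus $1\le\eta(c-c')^{-1}\int|t|u(t)dt$, which is false for small $\eta$.
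\end{pf}

For each real $\beta$, the flows $\alpha$ and $\gamma$ have unique $\beta$-KMS states \cite[6.2.47]{BR}, which we denote by $\omega_\beta$ and $\psi_\beta$. They are faithful. The state $\omega_\beta$ is $\tau$-ergodic and has positive entropy density $s(\omega_\beta)$. It is the only $\tau$-invariant state of maximal entropy density at its energy \cite[6.2.42]{BR}. The map $\beta\mapsto\omega_\beta(h)$ is a homeomorphism of $\R$ onto $(e_-,e_+)$.

\begin{lem}\label{ratio}
Let $E_L/L\to\omega_\beta(h)$, and put $Z_L=\Tr1_{[0,1]}(H_L-E_L)$. Then $Z_L$ grows exponentially in $L$. For $x\in D$ and for $g$ piecewise continuous with compact support,
\[
\frac{\Tr\big(\pi_L(x)g(H_L-E_L)\big)}{Z_L}\longrightarrow\psi_\beta(x)\,\frac{\int g(s)e^{\beta s}ds}{\int_0^1e^{\beta s}ds}.
\]
Moreover, if $a\in C$ and $\|a\|>\epsilon$, then $\liminf\#(R_L^{E_L}(a),\epsilon)/Z_L>0$.
\end{lem}

\begin{pf}
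Let $J\subset(e_-,e_+)$ be a compact neighbourhood of $\omega_\beta(h)$. No $\tau$-invariant state with energy in $J$ is a ground state. By compactness there are finitely many $y^i$, with frequencies in a common interval $[-w,-\lambda_0]\subset(-\infty,0)$, such that $\sum_i\omega(y^{i*}y^i)\ge2$ for all these states.

For large $L$ and an interval $I\subset LJ$, it follows that
\[
\Tr1_I(H_L)\le\sum_i\Av\|y^i_j1_I(H_L)\|_2^2\le{\rm const}\cdot\Tr1_{I+[-w,-\lambda_0]}(H_L).
\]
The same argument works with raising operators. We may use the same $w$ and $\lambda_0$ for both. Put $Z_L'=\Tr1_{[0,w]}(H_L-E_L)$. Enlarging $[0,w]$ in steps of length $\lambda_0$, we find a constant $c$ such that
\begin{equation}\label{harnack}
\Tr1_{[-r,w+r]}(H_L-E_L)\le e^{c(r+1)}Z'_L
\end{equation}
as long as the interval, shifted by $E_L$, lies in $LJ$.

The Gibbs state of $H_L$ at $\beta$ is concentrated within $o(L)$ of $E_L$ and has entropy $s(\omega_\beta)L+o(L)$. So \eqref{harnack} gives $\log Z_L'\ge s(\omega_\beta)L-o(L)$.

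Fix $M\ge w$ and let $P_L=1_{[-M,M]}(H_L-E_L)$. By subadditivity of entropy, every limit of $P_L$ has entropy density at least $s(\omega_\beta)$. Hence $P_L$ tends to $\omega_\beta$. Since $\omega_\beta$ is ergodic, for every local $z$ we have
\begin{equation}\label{lln}
\|(\Av\tau^j(z)-\omega_\beta(z))P_L\|_2^2=o(Z_L').
\end{equation}

By \eqref{harnack} we may pass to a subsequence along which
\[
m_x(g)=\lim\Tr(\pi_L(x)g(H_L-E_L))/Z_L'
\]
exists for all $x\in D$ and $g\in C_c(\R)$. Note that $m_1\ne0$.

Let $\lambda\in\R$. By (G) and taking adjoints, there is for every $\eta\in(0,1)$ a nonzero $y$ with frequencies in $[\lambda-\eta,\lambda+\eta]$. For $g\in C_c^\infty(\R)$ put $T_\lambda=\pi_L(x)g(H_L-E_L-\lambda)$. If $M$ is large, independently of $\eta$, then $T_\lambda y_j-y_jT_0$ is unchanged by right multiplication by $P_L$.

Apply the Cauchy--Schwarz inequality and \eqref{hs} to $\Av\Tr((T_\lambda y_j-y_jT_0)y_j^*)$, and evaluate the two terms by \eqref{lln}. This gives
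\[
\big|m_x(g(\cdot-\lambda))\,\omega_\beta(yy^*)-m_x(g)\,\omega_\beta(y^*y)\big|\le{\rm const}\cdot\eta\,\omega_\beta(y^*y).
\]
By the KMS condition, $\omega_\beta(y^*y)/\omega_\beta(yy^*)\to e^{\beta\lambda}$ as $\eta\to0$. Hence $m_x(g(\cdot-\lambda))=e^{\beta\lambda}m_x(g)$ for all $\lambda$. So $m_x(g)$ is a positive constant times $\psi(x)\int g(s)e^{\beta s}ds$, for some state $\psi$ of $D$.

The functional $xg(\sH)\mapsto m_x(g)$ is a limit of matrix traces, so it defines a trace $m$ on $C$. For a functional of this form, the trace property is the $\beta$-KMS condition for $\psi$. Thus $\psi=\psi_\beta$, which proves the first two assertions.

The dual action scales $m$, so the kernel of $m$ is an invariant ideal. It is zero because $D$ is simple. Choose $g\in C_c(\R)$ with $0\le g\le1$, and $\epsilon_1$ with $\epsilon<\epsilon_1<\|ag(\sH)\|$. Then
\[
\liminf\|a\|\,\#(R_L^{E_L}(a),\epsilon)/Z_L'\ge m\big((|ag(\sH)|-\epsilon_1)_+\big)>0 .
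\]
\end{pf}

Since the sequence $E_L$ is arbitrary, these conclusions are uniform for $E/L$ in a compact subset of $(e_-,e_+)$.

\section{Intermediate energies}

We use the following result \cite[Theorem~2.1]{BBH}. Let $Y=A_0+\sum g_iA_i$, where the $A_i$ are self-adjoint $d\times d$ matrices and the $g_i$ are independent standard real Gaussians. Define $Y_{\rm free}$ by replacing the $g_i$ with free standard semicircular elements. With sums over $i\ge1$, put
\[
\sigma^2=\Big\|\sum A_i^2\Big\|,\qquad v^2=\sup_{\|M\|_2\le1}\sum|\Tr A_iM|^2 .
\]
Then, with probability at least $1-e^{-t^2}$, the spectrum of $Y$ lies within
\[
c\big((v\sigma)^{1/2}(\log d)^{3/4}+vt\big)
\]
of the spectrum of $Y_{\rm free}$, where $c$ is universal.

Now let $z=\sum g_iA_i$ be rectangular. Writing each semicircular element as a creation plus an annihilation operator shows that
\[
\|z_{\rm free}\|\le\Big\|\sum A_i^*A_i\Big\|^{1/2}+\Big\|\sum A_iA_i^*\Big\|^{1/2}.
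\]
It also shows that $z_{\rm free}$ is bounded below by $\sqrt{c_1}-\sqrt{c_2}$ whenever $\sum A_i^*A_i\ge c_1$ and $\sum A_iA_i^*\le c_2$.

The point of the next lemma is that $c$ does not depend on $\epsilon$.

\begin{lem}\label{pass}
For every $\beta_0>0$ there is $c>0$ with the following property. For all $\epsilon>0$ and $N\ge1$ there are integers $n,\ell$, a self-adjoint matrix $K$ on a space $\K$ with all multiplicities divisible by $N$, and an isometry $V:\Hil^{(n)}\otimes\K\to\Hil_\ell$ such that
\[
\|H_\ell V-V(h^{(n)}+K)\|\le\epsilon,\qquad\|xV-Vx\|\le\epsilon\|x\|
\]
for $x$ acting on the first or the last site, and
\[
\Tr(VV^*e^{-\beta H_\ell})\ge c\Tr e^{-\beta H_\ell}\qquad(|\beta|\le\beta_0).
\]
\end{lem}

\begin{pf}
Choose $w\in C_c^\infty(-w_0,w_0)$ with $0\le w\le1=w(0)$, so wide that $\hat w(u)=\int w(s)e^{ius}ds$ satisfies
\[
(2\|h\|+1)\int|u\hat w(u)|du\le1 .
\]
Choose a compact interval $J\subset(e_-,e_+)$ whose interior contains $\omega_\beta(h)$ for all $|\beta|\le\beta_0$. We then choose, in this order, $T$ large, $n$ large, $\eta<\pi/T$ small and $\ell$ large. Let $f$ be as in the proof of Lemma~\ref{shift}.

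Write $\Hil_\ell=\Hil^{(n)}\otimes\Hil_{\ell-2n}$ and $H_0=h^{(n)}+H_{\ell-2n}$. The unitaries $c_t=e^{itH_\ell}e^{-itH_0}$ satisfy $\|c_t-c_{t'}\|\le2\|h\||t-t'|$.

Let $d_i$ be the number of eigenvalues of $H_{\ell-2n}$ in $[i\eta,(i+1)\eta)$, and let $\rho_i$ be the uniform state on the corresponding spectral subspace. For $j\eta\in\ell J$ let $m_j$ be the largest multiple of $N$ not exceeding
\[
\tfrac18\min\{d_i:|i-j|\eta\le w_0\}.
\]
By Lemma~\ref{ratio}, these $d_i$ are exponentially large in $\ell$. Also $m_j\ge c_0d_j$, where $c_0>0$ depends only on $J$ and $w_0$.

Let $K$ have the eigenvalues $j\eta$ with multiplicities $m_j$. Let $G:\K\to\Hil_{\ell-2n}$ be a matrix with independent centred real Gaussian entries with respect to eigenbases. If the eigenvector $a$ of $H_{\ell-2n}$ has eigenvalue $E_a$ in the $i$th interval, and the eigenvector $b$ of $K$ has eigenvalue $j\eta$, we give $G_{ab}$ the variance
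\[
\Gamma_{aj}=\eta\,w((i-j)\eta)/d_i .
\]
Put
\[
z=\int f(t)e^{itH_\ell}(1\otimes G)e^{-it(h^{(n)}+K)}dt,\qquad U(s)=\int f(t)c_te^{ist}dt .
\]
The coefficients of the standard Gaussians in $z$ are
\[
A_{ab}=\Gamma_{aj}^{1/2}\,U(E_a-j\eta)(1\otimes|a\rangle\langle b|).
\]

We first estimate $\sum A_{ab}A_{ab}^*$. We have $m_j\Gamma_{aj}\le\eta/8$. Parseval's identity on an interval of length $2\pi/\eta>2T$ therefore gives
\[
\sum_{a,b}A_{ab}A_{ab}^*\le\frac{2\pi}8\sum_a\int f(t)^2c_t(1\otimes|a\rangle\langle a|)c_t^*\,dt=\frac\pi4 .
\]

The operator $\sum A_{ab}^*A_{ab}$ is diagonal in $b$. Its block at $b$ is
\[
\iint f(t')f(t)\sum_a\Gamma_{aj}\,e^{i(t-t')(E_a-j\eta)}\langle a|c_{t'}^*c_t|a\rangle\,dt\,dt' .
\]
For $|t|\le T$, the $c_t$ are approximately supported within a distance of the two removed bonds that does not depend on $\ell$. By Lemma~\ref{ratio}, the states $\rho_i$ with $|i-j|\eta\le w_0$ asymptotically agree there. So for small $\eta$ and large $\ell$ the block is as close as we please to
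\[
\iint f(t')f(t)\,\hat w(t-t')\,({\rm id}\otimes\rho_j)(c_{t'}^*c_t)\,dt\,dt' .
\]
We have $\int\hat w=2\pi$ and $|\int f(t)f(t+u)dt-1|\le|u|$. By the choice of $w$, the last integral is within $1$ of $2\pi$. Hence $\pi\le\sum A_{ab}^*A_{ab}\le3\pi$.

The linear map $G\mapsto z$ has norm at most $\|f\|_1q^n$ for the Hilbert--Schmidt norms. So the parameter $v$ of $z$ is exponentially small in $\ell$, while $\log\dim\Hil_\ell=O(\ell)$.

Apply the quoted theorem to $Y=\left(\begin{smallmatrix}0&z^*\\z&1\end{smallmatrix}\right)$. Since $z_{\rm free}^*z_{\rm free}\ge\pi/4$, taking a Schur complement shows that $Y_{\rm free}$ has no spectrum in $(-r,1)$, where $r(1+r)=\pi/4$ and so $r>1/2$. With probability close to $1$ we therefore have $|Y|\ge1/2$, and hence $z^*z\ge1/4$.

The row and column sums of the variances of $G$ are at most $3w_0$. The same theorem gives $\|G\|\le4\sqrt{w_0}$ with probability close to $1$. We fix a $G$ with both properties.

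Integration by parts yields
\[
\|H_\ell z-z(h^{(n)}+K)\|\le\|f'\|_1\|G\|\le12\sqrt{w_0/T}.
\]
Let $x$ act on the first or last site, and let $|t|\le T$. The evolutions of $x$ under $H_\ell$ and under $h^{(n)}$ become close as $n\to\infty$, and the latter is intertwined by $1\otimes G$. So $\|xz-zx\|$ is small for large $n$. Thus $V=z|z|^{-1}$ satisfies the first two inequalities of the lemma.

We may assume that $\epsilon,\eta\le1$. By Jensen's inequality,
\[
\Tr(VV^*e^{-\beta H_\ell})\ge\Tr e^{-\beta V^*H_\ell V}\ge e^{-\beta_0}\Tr e^{-\beta h^{(n)}}\Tr e^{-\beta K}.
\]
The Gibbs state of $H_{\ell-2n}$ is concentrated on $\ell J$. Hence $\Tr e^{-\beta K}\ge\frac12c_0e^{-\beta_0}\Tr e^{-\beta H_{\ell-2n}}$. Since $\|H_\ell-H_0\|\le2\|h\|$, the last inequality of the lemma follows.
\end{pf}

For a projection $Q\in D_{\rm loc}$ and large $L$, we denote by $R_{L,Q}$ the compression of $R_L$ to the range of $\pi_L(Q)$.

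\begin{prop}\label{hot}
Let $\beta_0,\kappa,\eta>0$ and $N,n\ge1$. There is a projection $Q\in D_{\rm loc}$ commuting with $D_n$ such that
\[
\|\delta_\gamma(Q)\|<\eta,\qquad\psi_\beta(Q)<\kappa\quad(|\beta|\le\beta_0),
\]
and with the following property. For all large $L$ there are a split model $X$ and a unitary from $NX$ onto $R_{L,1-Q}$ that intertwines $D_n$ exactly and the Hamiltonians up to $\eta$.
\end{prop}

\begin{pf}
Let $P=VV^*\in A_{[1,\ell]}$ be given by Lemma~\ref{pass}, with an $\epsilon$ to be chosen. We consider translates $\tau^j(P)\in D^l$ with $j>n$. They satisfy $\|\delta_\gamma(\tau^jP)\|=O(\epsilon)$.

Remove the two bonds adjacent to the interval carrying $\tau^j(P)$. The KMS state of the resulting flow restricts to the Gibbs state on that interval, and its entropy relative to $\psi_\beta$ is at most $4\beta_0\|h\|$. By monotonicity of relative entropy,
\[
c\log\big(1/\psi_\beta(\tau^jP)\big)\le4\beta_0\|h\|+\log2 .
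\]
Thus $\psi_\beta(\tau^jP)\ge c'$ for a constant $c'>0$ depending only on $\beta_0$.

If $\beta_i\to\beta$ and $j_i\to\infty$, every limit of the functionals $\psi_{\beta_i}(\,\cdot\,\tau^{j_i}P)$ is $\beta$-KMS, and hence a multiple of $\psi_\beta$. So for each $x\in D$,
\[
\psi_\beta(x\,\tau^jP)-\psi_\beta(x)\psi_\beta(\tau^jP)\to0\qquad(j\to\infty)
\]
uniformly for $|\beta|\le\beta_0$.

Choose $p$ with $(1-c')^p<\kappa/2$. This choice does not depend on $\epsilon$, so we may now take $\epsilon$ small compared with $\eta/p^2$. Choose successively distant translates $P_1,\dots,P_p$ of $P$ such that $Q=\prod_i(1-P_i)$ satisfies $\psi_\beta(Q)<\kappa$.

The projection $1-Q$ is the sum of the projections $(1-P_1)\cdots(1-P_{i-1})P_i$. Each commutes with $D_n$, and with $H_L$ up to $O(p\epsilon)$. On the range of the $i$th one, use $V$ to identify the range of $P_i$ with $\Hil^{(n')}\otimes\K$, where $n'$ is the integer of Lemma~\ref{pass}.

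Up to $O(p\epsilon)$, the Hamiltonian there is a sum of three terms. The first acts on the left half of $\Hil^{(n')}$ and the sites to its left. The second acts on the right half of $\Hil^{(n')}$ and the sites to its right. The third is $K$. This is $N$ copies of a split model, in which we let $D$ act through the expectation onto $D_n$. Take the direct sum over $i$.
\end{pf}

\section{Extreme energies}

We regard covariant representations of $(D,\gamma)$ as models, and identify them with the representations of $C$.

\begin{lem}\label{tile}
Let $\rho$ be an irreducible representation of $C$, and let $\|\rho(a)\|>\epsilon$. For every $(F,\eta)$ there are a finite-dimensional, split, $(F,\eta)$-accurate model $\sigma$ and finitely many numbers $\lambda_l>0$, possibly repeated, such that
\[
\|\sigma(a)\|>\epsilon,\qquad\sigma\subset_{F,\eta}\bigoplus_l(\rho+\lambda_l).
\]
\end{lem}

\begin{pf}
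First let $\rho'=\rho^l\otimes\rho^r$ be a tensor product of covariant representations of $D^l$ and $D^r$, with $\|\rho'(a)\|>\epsilon$. Fix a large $n$.

The space of $\rho^l$ has the form $(\C^q)^{\otimes n}\otimes\Hil'$. Its Hamiltonian is $h_1+\dots+h_n+1\otimes K$ for a self-adjoint operator $K$ on $\Hil'$. Compress $\rho^l$ to $(\C^q)^{\otimes n}\otimes S$, where $S$ is a finite sum of finite-dimensional subspaces of the ranges of the projections $1_{[j,j+1)}(K)$. Treat $\rho^r$ in the same way, and let $\sigma$ be the tensor product of the two compressions.

The model $\sigma$ is split, and its accuracy improves with $n$. As the two spaces $S$ increase, $\sigma(a)\to\rho'(a)$ strongly, so we may assume that $\|\sigma(a)\|>\epsilon$. The inclusion $\iota$ intertwines $D_n$, and it satisfies $\iota^*H\iota=H_\sigma$ and $\|H\iota-\iota H_\sigma\|\le2\|h\|+2$. By Lemma~\ref{shift}, $\sigma$ is approximately contained in a finite sum of positive shifts of $\rho'$.

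Suppose that the Hamiltonian of $\rho$ is bounded below. By the Borchers--Arveson theorem \cite[3.2.46]{BR}, $\rho(D)$ is irreducible, and the two half-chain flows are implemented inside $\rho(D^l)''$ and $\rho(D^r)''$. These are commuting factors. After adding a constant, the sum of the two generators is the Hamiltonian of $\rho$.

Thus $\rho$ comes from two commuting factor representations $\rho^l$ and $\rho^r$ of the two half-chain crossed products. These algebras are nuclear, and multiplication is injective on the algebraic tensor product of commuting factors. Hence $\rho$ is weakly equivalent to $\rho'=\rho^l\otimes\rho^r$.

We may assume that the isometry found above has range in a bounded energy interval. Its errors then depend only on finitely many matrix coefficients of $\rho'$ on $C$. By weak equivalence we may replace each copy of $\rho'$ by finitely many copies of $\rho$.

Suppose next that the Hamiltonian of $\rho$ is unbounded below. The shifts of any covariant representation together are faithful on $C$, because $D$ is simple. So there is a product representation $\rho'$ with $\|\rho'(a)\|>\epsilon$. Construct $\sigma$ from it as above.

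The Hamiltonians of $\sigma$ and $\rho$ are within $2\|h\|$ of $h^{(n)}+K'$ and $h^{(n)}+K$ respectively, where $K'$ and $K$ act on the multiplicity spaces of $D_n$. Let $e_j$ be an eigenbasis of $K'$, with eigenvalues $\kappa_j$. Since $K$ is unbounded below, there are a unit vector $\zeta$ and a number $\kappa$ such that
\[
\|(K-\kappa)\zeta\|\le1,\qquad\mu_j:=\kappa_j-\kappa-4\|h\|-1>0\quad\text{for all }j.
\]
Send $\xi\otimes e_j$ to $\xi\otimes\zeta$ in the $j$th summand of $\bigoplus_j(\rho+\mu_j)$. This isometry satisfies the hypotheses of Lemma~\ref{shift} with $d=8\|h\|+2$, which completes the proof.
\end{pf}

\begin{prop}\label{cold}
Let $N\ge1$, a pair $(F,\eta)$, and finitely many triples $(a,\epsilon,\lambda)$ with $a\in C$ and $\epsilon,\lambda>0$ be given. There are $\nu,\eta'>0$ and $n$ with the following property.

Let $Q\in D_{\rm loc}$ be a projection commuting with $D_n$, with $\|\delta_\gamma(Q)\|<\eta'$. For all large $L$ there is a split, $(F,\eta)$-accurate model $X$ such that $NX\subset_{F,\eta}R_{L,Q}$ and
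\begin{equation}\label{coldrank}
\#(R_{L,Q}^{E-\lambda}(a),\epsilon)\le\#(X^E(a),\epsilon/2)
\end{equation}
for each triple and each integer $E\le(e_-+\nu)L$. The range of the isometry lies at energies below $(e_-+2\nu)L$.
\end{prop}

\begin{pf}
Write $R=R_{L,Q}$, and let $H$ be its Hamiltonian. By the choice of $n$ and $\eta'$, we can make $R$ as accurate as we need. Let $\eta_1$ be a small multiple of $\eta$.

Fix a triple, and an irreducible $\rho$ with $\|(\rho+\lambda)(a)\|>\epsilon/2$. Apply Lemma~\ref{tile} to $\rho+\lambda$. We obtain $\sigma$ with $\|\sigma(a)\|>\epsilon/2$, and an isometry $(W_l)$ realizing $\sigma\subset_{F,\eta_1}\bigoplus_l(\rho+\lambda_l)$ with all $\lambda_l>0$.

Fix an orthonormal basis $(e_i)$ for $\sigma$, and a unit vector $\Omega$ for $\rho$. By Kadison's transitivity theorem we may assume that
\[
W_le_i=\rho(g(\sH)c_{li})\Omega
\]
with $g\in C_c(\R)$ and $c_{li}\in C$. The Gram matrices of $W$ and of its intertwining errors consist of finitely many values $\omega(c)$ of the pure state $\omega$ defined by $\Omega$. By excision \cite{AAP} there is $b\in C_+$ with $\|b\|=\omega(b)=1$ such that $bcb$ is as close as we please to $\omega(c)b^2$ for these $c$.

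Consequently there is $\theta>0$ for which the following holds when $R$ is sufficiently accurate.
\begin{itemize}
\item[$(*)$] Let $\xi_l$ be unit vectors in the spectral subspaces of $R^{E+\lambda_l}(b)$ above $1-2\theta$, and put $T_{li}=g(H-E-\lambda_l)R^{E+\lambda_l}(c_{li})$. Then the map $e_i\mapsto(T_{li}\xi_l)_l$, from $\sigma+E$ into $\bigoplus_lR$, is isometric up to $\eta_1$ and intertwines $H$ and $F$ up to $2\eta_1$.
\end{itemize}

Define $a_\lambda\in C$ by $\rho(a_\lambda)=(\rho+\lambda)(a)$ for all $\rho$. As $\rho$ varies, consider the elements $(b-1+\theta)_+$ obtained above. An irreducible representation vanishing on all of them has norm at most $\epsilon/2$ on $a_\lambda$. So the closed ideal they generate contains $(|a_\lambda|-\epsilon/2)_+$.

Approximate this element by a finite sum of terms from the ideal. We obtain a finite list $(\sigma_j,b_j,\theta_j)$, possibly with repetitions, such that
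\[
\#(R^{E-\lambda}(a),\epsilon)\le\sum_jm_j(E),\qquad\text{where }m_j(E)=\#(R^E(b_j),1-\theta_j).
\]
Join the lists for all the triples, and put
\[
X=\bigoplus_j\ \bigoplus_{E\in\Z,\ E\le(e_-+\nu)L}m_j(E)\,(\sigma_j+E).
\]
This is a finite sum of split models. Each $\sigma_j$ in the list of a triple has $\|\sigma_j(a)\|>\epsilon/2$, so \eqref{coldrank} holds.

It remains to embed $NX$. For $x\in F$, a time average gives an operator $\tilde x$ within $\eta_1$ of $\pi(x)$ that changes the energy by a bounded amount. For each summand of $NX$ we choose vectors $\xi_l$ as in $(*)$. We require that the spaces
\[
\operatorname{span}\{T_{li}\xi_l,\ HT_{li}\xi_l,\ \tilde xT_{li}\xi_l: i,\ x\in F\}
\]
be mutually orthogonal, over all summands and all $l$.

Make these choices in increasing order of $m_j(E)$. Orthogonality is automatic for summands whose values of $E$ differ by more than a constant. So each new vector is subject to at most $K_0m_j(E)$ linear conditions. Here $K_0$ depends only on $N$, $(F,\eta)$ and the lists.

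Apply Lemma~\ref{growth} to the finitely many pairs $(b_j,\lambda_l)$, with thresholds strictly between $1-2\theta_j$ and $1-\theta_j$. It gives a $\nu$, independent of $Q$, for which the spectral subspace in $(*)$ has dimension larger than $K_0m_j(E)$ whenever $m_j(E)>0$. Hence all the choices can be made.

On each summand define $z(e_i)=\sum_lT_{li}\xi_l$. By orthogonality, $z^*z$ is block diagonal. The intertwining errors of different summands, computed with $\tilde x$, have orthogonal ranges. So $(*)$ bounds the errors of $z$ on all of $NX$ by a universal multiple of $\eta_1$. The polar part of $z$ is the required isometry.
\end{pf}

Replacing $h$ by $-h$ gives the same statement for $\lambda<0$ and $E\ge(e_+-\nu)L$. We may assume that $\nu<(e_+-e_-)/6$. The two isometries then have orthogonal ranges, so one model $X$ serves both ends of the spectrum.

\section{Absorbing the remainder}

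\noindent{\it Proof of Proposition \ref{split}.}
Enumerate the triples $(a,\epsilon,\lambda)$ with $a$ in a countable dense subset of $C$, $\epsilon>0$ rational, and $\lambda\ne0$ rational. Let $F_k\subset D_{\rm loc}$ be increasing finite self-adjoint sets whose union spans $D_{\rm loc}$. For each $k$ we make the following choices, in this order.

Apply Proposition~\ref{cold} at both ends of the spectrum, to the first $k$ triples, with $N=k$ and $(F_k,1/k)$. This gives $\nu_k$, $n$ and $\eta'$. We may increase $n$ and decrease $\eta'$ as needed for the accuracy used below. Call $E$ \emph{intermediate} if $e_-+\nu_k\le E/L\le e_+-\nu_k$, and let $\beta_0$ bound the corresponding inverse temperatures.

Put $Z(E)=\Tr1_{[0,1]}(H_L-E)$. By Lemma~\ref{ratio} there is $c_k>0$ such that
\[
\#(R_L^E(a),\epsilon)\ge c_kZ(E)
\]
for large $L$, intermediate $E$, and those of the first $k$ triples with $\|a\|>\epsilon$. Let $M_k\ge k$ be large enough for \eqref{window} to hold for the pairs $(a,\epsilon/2)$ from these triples.

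Next apply Proposition~\ref{hot} with $N=k$, with $n$, $\eta'$ and $\beta_0$, and with a small $\kappa$. We get a projection $Q$ and, for large $L$, a split model $X'$. Let $d_k(E)$ be the number of eigenvalues of the Hamiltonian of $R_{L,Q}$ in $[E-M_k,E+M_k]$. Its eigenvectors are approximate eigenvectors of $H_L$, with error at most $\eta'\le1$. So by Lemma~\ref{ratio}, for intermediate $E$ and large $L$,
\[
d_k(E)\le2\Tr\big(\pi_L(Q)1_{[-M_k-2,M_k+2]}(H_L-E)\big)\le C_k\kappa Z(E),
\]
where $C_k$ does not depend on $\kappa$ or $Q$.

Since $R_L$ is close to $R_{L,Q}\oplus kX'$, we also have
\[
c_kZ(E)\le d_k(E)+k\,\#(X'^E(a),\epsilon/2).
\]
Choosing $\kappa<c_k/((k+1)C_k)$ therefore gives
\begin{equation}\label{hotrank}
d_k(E)\le\#(X'^E(a),\epsilon/2)
\end{equation}
for intermediate $E$ and for the first $k$ triples with $\|a\|>\epsilon$.

Finally fix a large $L=L_k\ge k$. Let $X''$ be the model given by Proposition~\ref{cold}, and let $Y_k$ be the compression of $R_{L,Q}$ to the orthogonal complement of $kX''$. Put $X_k=X'\oplus X''$. Then $(X_k)$ and $(Y_k)$ are asymptotic, each $X_k$ is split, and
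\begin{equation}\label{decomp}
R_{L_k}\cong kX_k\oplus Y_k
\end{equation}
up to errors tending to $0$.

We now join $Y_k=(\Hil,H,\pi)$ to an almost split model. Let $n=n_k\to\infty$ sufficiently slowly. After a change tending to $0$, we may assume that $\pi$ is a homomorphism on $D_{n+1}$. Averaging over the unitary group of $\pi(A_{[1,n]})$ gives
\[
H=\pi(h_1+\dots+h_{n-1})+v+K+o(1),\qquad v=\pi(h_n),
\]
where $K$ commutes with $\pi(A_{[1,n]})$.

Choose a smooth $\varphi:\R\to[-1,1]$ equal to $1$ below $(2e_-+e_+)/3$ and to $-1$ above $(e_-+2e_+)/3$. For $0\le s\le1$ let $Y_k(s)$ be $Y_k$ with the Hamiltonian
\[
H(s)=H+s\big(\|h\|\varphi(K/L_k)-v\big).
\]
Each sequence $(Y_k(s))$ is asymptotic, and $\|H(s)-H(s')\|\le2\|h\||s-s'|$. The model $Y_k(1)$ is $o(1)$-split, with $B^l=\pi(A_{[1,n]})$ and $B^r$ its commutant.

We claim that, for fixed $s$, the sequences $(Y_k(s))$ and $(X_k)$ satisfy the hypothesis of Lemma~\ref{dom} with $\epsilon'=\epsilon/6$. By approximation it suffices to treat $a$ in the dense set and rational $\epsilon$, after replacing $\epsilon'$ by a smaller fixed multiple of $\epsilon$. We may assume that $\|a\|>\epsilon/2$, since otherwise the left-hand side vanishes for large $k$.

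For intermediate $E$, \eqref{window} and Weyl's inequalities bound $\#(Y_k(s)^E(a),\epsilon)$ by $d_k(E)$ once $k$ is large. The claim then follows from \eqref{hotrank}, applied with $\epsilon/2$.

Let $E\le(e_-+\nu_k)L_k$. We have $\|K-H\|=o(L_k)$, so $\varphi(K/L_k)$ is asymptotically $1$ at energies within a bounded distance of $E$. Hence $Y_k(s)^E(a)$ changes by $o(1)$, uniformly in these $E$, if $H(s)$ is replaced by $H+s(\|h\|-v)$. This operator is at least $H$, and is within $2\|h\|$ of $H$.

Apply Lemma~\ref{shift} with $\iota=1$. It gives a finite set $\Lambda$ of positive numbers, which we may take rational, such that for large $k$
\[
\#(Y_k(s)^E(a),\epsilon)\le\sum_{\lambda\in\Lambda}\#(Y_k^{E-\lambda}(a),\epsilon/2)\le\sum_{\lambda\in\Lambda}\#(R_{L,Q}^{E-\lambda}(a),\epsilon/3).
\]
By \eqref{coldrank} the last sum is at most $|\Lambda|\,\#(X_k^E(a),\epsilon/6)$. The upper end of the spectrum is treated in the same way. This proves the claim.

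Fix $m\ge2$ and put $Y^j=Y_k(j/m)$. By Lemma~\ref{dom}, each $Y^j$ is asymptotically contained in $[k/m]X_k$. So, up to errors tending to $0$,
\[
kX_k\cong Y^1\oplus\dots\oplus Y^{m-1}\oplus Y'
\]
for some model $Y'$. By \eqref{decomp},
\[
R_{L_k}\cong Y^0\oplus Y^1\oplus\dots\oplus Y^{m-1}\oplus Y'.
\]
Replace each $Y^j$ here by $Y^{j+1}$. This leaves the action of $D$ unchanged and moves the Hamiltonian by at most $2\|h\|/m$. The result is
\[
Y^1\oplus\dots\oplus Y^m\oplus Y'\cong kX_k\oplus Y_k(1),
\]
which is $o(1)$-split. Hence $R_{L_k}$ is $(2\|h\|/m+o(1))$-split. As $m$ is arbitrary, the proof is complete. \hfill$\Box$

\section{The spin-orbital and Heisenberg chains}

Let each site carry $\C^2\otimes\C^{q'}$, with spin operators $S_j$ acting on the first factor. Let $\Pi=\frac14-S_0\cdot S_1$ be the projection onto the spin singlet.

\begin{prop}\label{ferro}
Let $h=h'+J\Pi$, where $h'$ and $J$ are self-adjoint operators on the second factors of the sites $0$ and $1$, and $J\ge c>0$. Then $h$ is gapless.
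\end{prop}

\begin{pf}
Let $\omega$ be an ergodic ground state, and let $\omega'$ be its restriction to the second factors. Replacing $\omega$ by the product of $\omega'$ with a fully polarized spin state lowers the energy by $\omega(J\Pi)$. Hence $\omega(\Pi)=0$, and $\omega'$ is a ground state for $h'$.

Every transposition of spins therefore fixes $\Omega_\omega$, so $\omega(S_i\cdot S_j)=1/4$ for $i\ne j$. By ergodicity, the vector $\omega(S_0)$ has length $1/2$. After a rotation, $\omega$ is the product of the all-up state and $\omega'$.

The subspace $\ell^2(\Z)\otimes\Hil_{\omega'}$ with one reversed spin reduces $H_\omega$. On it,
\[
H_\omega=1\otimes H_{\omega'}+\sum_j|d_j\rangle\langle d_j|\otimes\tau^j(J),\qquad d_j=(\delta_j-\delta_{j+1})/\sqrt2 .
\]
This operator dominates a positive multiple of the lattice Laplacian, so it has no kernel. Its expectation in $f\otimes\Omega_{\omega'}$ tends to $0$ for slowly varying unit vectors $f$. Hence its spectrum meets every interval $(0,\eta)$.
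\end{pf}

The Kugel--Khomskii chain \cite{KK} has a spin $S_j$ and an orbital pseudospin $T_j$ at each site, both of magnitude $\frac12$, with
\[
h=(S_0\cdot S_1+x)(T_0\cdot T_1+y).
\]

\begin{cor}
If $x>3/4$ and $y<-1/4$, then the flow of the Kugel--Khomskii chain is not an AF flow, but it has arbitrarily small inner perturbations that are AF flows.
\end{cor}

\begin{pf}
Proposition~\ref{ferro} applies to $h$ with $J=-(T_0\cdot T_1+y)$. With $S$ and $T$ exchanged, it applies to $-h$ with $J=S_0\cdot S_1+x$. So Theorem~\ref{main} gives the perturbations.

An AF flow has pure point spectrum in the GNS representation of every invariant state. The state with all $S_j$ and $T_j$ pointing up is invariant. On its subspace with one reversed spin, the Hamiltonian is a nonzero multiple of the lattice Laplacian, which has continuous spectrum.
\end{pf}

\begin{cor}
Let $h=S_0\cdot S_1$ be the spin-$\frac12$ Heisenberg interaction, and suppose that this antiferromagnet is gapless in the sense of Section~2. Then its flow has arbitrarily small inner perturbations that are AF flows. The hypothesis holds, in particular, if the infinite antiferromagnetic chain has a unique ground state.
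\end{cor}

\begin{pf}
Proposition~\ref{ferro} with $q'=1$ shows that $-h$ is gapless. The last assertion is the theorem of Affleck and Lieb \cite{AL}.
\end{pf}

\begin{remark}\rm
By \cite[Theorem~3.6]{BK} and \cite{K1}, the almost fixed point algebra of every flow covered by Theorem~\ref{main} has real rank zero and trivial $K_1$. More generally, no property invariant under inner perturbations can separate these flows from the class of AF flows. The perturbation we construct is concentrated on a sparse sequence of long intervals, and the proof gives no estimate of their lengths.
\end{remark}

\end{document}
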